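\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{framed}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}

\title{NP-Hardness of Approximating Statistical Query Dimension \\ via (Colorful) Biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of estimating how many statistical queries are needed to learn a concept class that is given as an $n \times n$ matrix. For a fixed distribution, a greedy algorithm determines the Statistical Query (SQ) Dimension up to a polynomial. We show that no such algorithm exists in the distribution-free setting unless $\mathrm{P} = \NP$. For every constant $a$, it is NP-hard to tell whether a class has SQ Dimension at least $q^a$ or can be learned, under every distribution, with $q$ queries. The proof is a reduction from a colorful version of Maximum Biclique. The same reduction gives an exponential gap, $n^{\Omega(1)}$ versus $(\log n)^{1+\eps}$, under the (randomized) Exponential Time Hypothesis. It also gives the essentially optimal gap $n^{1-\eps}$ versus $n^{\eps}$ under the Small Set Expansion Hypothesis.
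\end{abstract}

\section{Introduction}

In Kearns's statistical query (SQ) model~\cite{Kea98}, a learner sees approximate expectations in place of labeled examples. The model captures most known noise-tolerant algorithms, and it is polynomially equivalent to learning with local differential privacy~\cite{KLNRS11}. Its basic combinatorial parameter is the \emph{SQ Dimension} $\SQ(\C)$ of Blum et al.~\cite{BFJKMR94}: the largest $d$ such that, under some distribution, $d$ concepts of $\C$ have all pairwise correlations at most $1/d$ in absolute value. Exhibiting such concepts is the standard way to prove SQ lower bounds. It is therefore natural to ask whether this search can be automated, at least when the class is written out as an $n \times n$ matrix.

Several closely related quantities are tractable. If the distribution is given, a greedy algorithm determines the dimension up to a polynomial (Appendix~\ref{app:alg}). Margin complexity is computable by semidefinite programming and determines the discrepancy of a matrix up to a constant factor~\cite{LS09}. The sample complexity of non-interactive locally private agnostic learning is likewise characterized by a factorization norm~\cite{ENU20}.

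The known hardness results concern the VC and Littlestone dimensions~\cite{PY96,FL98,MR17,Man23}. The strongest is due to Manurangsi~\cite{Man23}, who showed, assuming Gap-ETH, that neither has a non-trivial fixed-parameter approximation. Since $\Omega(\VC(\C)) \leq \SQ(\C) \leq 2^{O(\VC(\C))}$~\cite{BFJKMR94,Hau95}, the SQ Dimension inherits this conclusion. However, the lower bound $\Omega(\VC(\C))$ never exceeds $O(\log n)$, and $\mathrm{poly}(\log n)$ queries are regarded as \emph{efficient} in the SQ model. So this argument does not separate easy classes from hard ones. Nor can it give NP-hardness, as the VC Dimension is computable in quasi-polynomial time. This leaves the following question, for which we know of no earlier treatment.

\begin{question} \label{q:main}
Is it NP-hard to estimate the SQ Dimension up to a polynomial? Can a polynomial-time algorithm at least tell classes that are learnable with $\mathrm{poly}(\log n)$ statistical queries from classes of SQ Dimension $n^{\Omega(1)}$?
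\end{question}

\subsection{Our Contributions} \label{sec:contrib}

We answer both parts. Call a class \emph{$q$-learnable} if it can be learned to any error $\eta$, under every (unknown) distribution, with $q$ queries of tolerance $\eta/(2q)$. Such a class has SQ Dimension $O(q^3)$ (Lemma~\ref{lem:lower}). All of our results are about the following problem.

\begin{definition}[$(k,q)$-Gap SQ Problem]
The input is a concept class $\C$, given as an $n \times n$ sign matrix. The task is to decide which of the following holds:
\begin{itemize}
\item (YES) $\SQ(\C) \geq k$.
\item (NO) $\C$ is $q$-learnable.
\end{itemize}
\end{definition}

In the YES case even a learner who knows the distribution needs $k^{\Omega(1)}$ queries or tolerance $k^{-\Omega(1)}$. In the NO case one learner works for all distributions, which is stronger than having small SQ Dimension~\cite{Fel17}. Hardness of this problem therefore applies at once to the SQ Dimension and to the query complexity of learning. Our main result is the following.

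\begin{theorem} \label{thm:np}
For every constant $a > 3$, the $(q^a, q)$-Gap SQ Problem, with $q$ part of the input, is NP-hard. In particular, unless $\mathrm{P} = \NP$, there is no constant $b$ and no polynomial-time algorithm that always outputs a number between $\SQ(\C)^{1/b}$ and $\SQ(\C)$.
\end{theorem}

The second part of Question~\ref{q:main} can be solved in quasi-polynomial time (Appendix~\ref{app:alg}), so we do not expect it to be NP-hard. Under the Exponential Time Hypothesis (ETH), quasi-polynomial time is necessary. The hypotheses are recalled in Section~\ref{sec:prelim}.

\begin{theorem} \label{thm:eth}
Assume randomized ETH. There is a constant $c > 0$ such that, for all constants $a > b > 1$, the $(n^c, (\log n)^a)$-Gap SQ Problem cannot be solved in time $2^{(\log n)^b}$.
\end{theorem}

Our last result measures the gap against the size of the matrix. It uses the Unique Games Conjecture (UGC) and the Small Set Expansion Hypothesis (SSEH) for the larger exponents.

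\begin{theorem} \label{thm:ratio}
Suppose that $\NP \not\subseteq \BPP$. For every $\eps > 0$, the $(n^c, n^\eps)$-Gap SQ Problem has no polynomial-time algorithm
\begin{enumerate}
\item for some absolute constant $c > 0$;
\item for every $c < 1/2$, assuming UGC;
\item for every $c < 1$, assuming SSEH.
\end{enumerate}
\end{theorem}

As $1 \leq \SQ(\C) \leq n$, the third item is tight up to the $\eps$ in the exponent.

These results transfer to every quantity polynomially related to the SQ Dimension. One example is the reciprocal of the discrepancy under \emph{product} distributions~\cite{She08}. It is thus NP-hard to estimate up to any polynomial, although discrepancy under general distributions has a constant-factor approximation~\cite{LS09}. We also note that our learner in the NO case asks its queries in two rounds, so very little adaptivity is needed for hardness.

\subsubsection{Reduction from (Colorful) Biclique}

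A \emph{$k$-colored bipartite graph} is a bipartite graph $G = (A, B, E)$ with a map $\col \colon A \cup B \to [k]$. A \emph{biclique} is a pair $S \subseteq A$, $T \subseteq B$ with $S \times T \subseteq E$. We measure bicliques by their colors:
\[
\wid(G) := \max \big\{ \min(|\col(S)|, |\col(T)|) : (S,T) \text{ is a biclique of } G \big\}.
\]
We say that $G$ has an \emph{$r$-cover} if its set of non-edges $(A \times B) \setminus E$ is a union of at most $r$ rectangles $A_i \times B_i$.

\begin{theorem} \label{thm:red}
Let $k$ be a power of two. Given a $k$-colored bipartite graph $G = (A,B,E)$, one can compute in polynomial time a concept class $\C_G$, as an $A \times B$ sign matrix, such that:
\begin{itemize}
\item (Completeness) If $\wid(G) = k$, then $\SQ(\C_G) \geq k$.
\item (Soundness) If $\wid(G) < t$ and $G$ has an $r$-cover, then $\C_G$ is $(r+t)$-learnable.
\end{itemize}
\end{theorem}

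The idea of writing a complex pattern on the edges of a gap biclique instance, and a constant on its non-edges, is due to Manurangsi~\cite{Man23}, who used random bits. Two further points are needed here. First, we let the pattern depend only on the colors. A large biclique with few colors is then harmless, and the PCP theorem suffices as a starting point. Second, we control the non-edges through the $r$-cover. The absence of large bicliques is not enough for learnability: a random bipartite graph has width $O(\log n)$ under every coloring, yet gives a class of SQ Dimension $n^{\Omega(1)}$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects definitions and the known results we use. Section~\ref{sec:red} proves Theorem~\ref{thm:red}. Section~\ref{sec:np} derives NP-hardness, and Section~\ref{sec:rand} proves Theorems~\ref{thm:eth} and~\ref{thm:ratio}. Section~\ref{sec:conclusion} lists some open questions.

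\section{Preliminaries} \label{sec:prelim}

Logarithms are to base two. We assume throughout that input instances are larger than a suitable constant.

\subsection{Statistical Queries and SQ Dimension}

A concept class $\C$ is a family of functions from a finite set $X$ to $\{\pm 1\}$. The rows of its matrix are the concepts, and repeated rows are allowed. For a distribution $\cD$ on $X$, write $\langle f, g \rangle_{\cD} := \E_{x \sim \cD}[f(x) g(x)]$.

\begin{definition}[SQ Dimension~\cite{BFJKMR94}]
$\SQ_{\cD}(\C)$ is the largest $d$ for which there are distinct $f_1, \dots, f_d \in \C$ with $|\langle f_i, f_j \rangle_{\cD}| \leq 1/d$ for all $i \neq j$. The SQ Dimension is $\SQ(\C) := \max_{\cD} \SQ_{\cD}(\C)$.
\end{definition}

\begin{definition}[SQ Learning~\cite{Kea98}]
Fix a target $f \in \C$ and a distribution $\cD$. A \emph{query of tolerance $\tau$} is a function $\phi \colon X \times \{\pm 1\} \to [-1,1]$. A valid answer is any number within $\tau$ of $\E_{x \sim \cD}[\phi(x, f(x))]$.

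The class $\C$ is \emph{$q$-learnable} if for every $\eta \in (0,1)$ there is a deterministic algorithm with the following guarantee. For every $f \in \C$, every $\cD$ and all valid answers, it makes at most $q$ queries of tolerance $\eta/(2q)$ and outputs $h \colon X \to \{\pm 1\}$ with $\Pr_{x \sim \cD}[h(x) \neq f(x)] \leq \eta$.
\end{definition}

A $q$-learnable class is $q'$-learnable for all $q' \geq q$.

\subsection{Gap Problems}

We pass through the following constant-gap problem.

\begin{definition}[$(\beta, \gamma, w)$-Colorful Biclique Problem]
Let $0 < \gamma < \beta \leq 1$. The input is an $N$-colored bipartite graph $G$ with exactly $w$ vertices of each color on each side. The task is to decide whether (YES) $\wid(G) \geq \beta N$ or (NO) $\wid(G) \leq \gamma N$.
\end{definition}

In \emph{$\mu$-Gap 3SAT} we are given a 3CNF formula with $N$ clauses. We must decide whether (YES) it is satisfiable or (NO) every assignment violates at least $\mu N$ clauses.

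\subsection{Complexity Assumptions}

Randomized ETH~\cite{IPZ01} asserts that 3SAT on $v$ variables has no randomized $2^{o(v)}$-time algorithm. UGC~\cite{Kho02} and SSEH~\cite{RS10} enter only through the last two statements below.

\begin{theorem}[PCP Theorem~\cite{AS98,ALMSS98,Din07}] \label{thm:pcp}
There is $\mu > 0$ such that $\mu$-Gap 3SAT is NP-hard. Moreover, assuming randomized ETH, it has no randomized $2^{O(N^{\rho})}$-time algorithm for any $\rho < 1$.
\end{theorem}

The second sentence follows from Dinur's nearly linear PCP~\cite{Din07} and the sparsification lemma~\cite{IPZ01}.

\begin{theorem}[\cite{KR08}] \label{thm:kr}
Assume UGC. For every $\delta > 0$ it is NP-hard to decide whether a $p$-vertex graph (YES) has an independent set of size at least $(1/2 - \delta)p$ or (NO) has no independent set of size more than $\delta p$.
\end{theorem}

\begin{theorem}[\cite{Man18}] \label{thm:sseh}
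Assume SSEH. For every $\delta > 0$ it is NP-hard to decide whether a bipartite graph with $N$ vertices on each side (YES) has a biclique with at least $(1/2 - \delta)N$ vertices on each side or (NO) has no biclique with at least $\delta N$ vertices on each side.
\end{theorem}

\section{Reducing Colorful Biclique to SQ Dimension} \label{sec:red}

Here is the idea behind Theorem~\ref{thm:red}. We copy a $k \times k$ Hadamard matrix onto the edges of $G$ according to the colors, and write $+1$ on the non-edges. A biclique with all the colors then displays the whole Hadamard matrix.

Soundness is less obvious. In our instances almost all pairs may be edges, so the NO matrix can also be close to a Hadamard matrix. What saves the learner is that the exceptions come in few rectangles, each of which can be tested with one query. After these tests, the remaining concepts and the remaining points form a biclique. One of its sides has few colors, and the learner can search that side exhaustively.

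\subsection{Two Auxiliary Lemmas}

The first lemma is the standard SQ lower bound~\cite{BFJKMR94}. We include Sz\"or\'enyi's argument~\cite{Szo09} to fix the constants.

\begin{lemma} \label{lem:lower}
If $\C$ is $q$-learnable, then $\SQ(\C) \leq 128 q^3 + 8$.
\end{lemma}

\begin{proof}
Let $\cD$ and $f_1, \dots, f_d$ witness $\SQ(\C) = d$. Each row of their Gram matrix has absolute sum at most $2$, so its eigenvalues are at most $2$. Hence
\begin{equation} \label{eq:bessel}
\sum_{i \in [d]} \langle g, f_i \rangle_{\cD}^2 \leq 2 \qquad \text{for every } g \colon X \to [-1,1].
\end{equation}
Run the learner with $\eta = 1/4$, so that $\tau = 1/(8q)$. Write each query as $\phi(x,y) = \phi_0(x) + y \phi_1(x)$, where $|\phi_1| \leq 1$, and answer it by $\E_{\cD}[\phi_0]$. This is valid for the target $f_i$ unless $|\langle \phi_1, f_i \rangle_{\cD}| > \tau$. By~\eqref{eq:bessel}, each query excludes at most $2/\tau^2 = 128q^2$ indices $i$. The output $h$ must satisfy $\langle h, f_i \rangle_{\cD} \geq 1/2$ for every index that was never excluded, and by~\eqref{eq:bessel} there are at most $8$ such indices.
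\end{proof}

The second lemma provides the learner. Its first round is the usual elimination algorithm for disjunctions~\cite{Kea98}.

\begin{lemma} \label{lem:learner}
Let $G = (A,B,E)$ be a $k$-colored bipartite graph with $\wid(G) < t$ and an $r$-cover. Let $H \in \{\pm 1\}^{k \times k}$ be arbitrary. For $u \in A$, define $f_u \colon B \to \{\pm 1\}$ by
\begin{equation} \label{eq:class}
f_u(x) := \begin{cases} H(\col(u), \col(x)) & \text{if } (u,x) \in E, \\ +1 & \text{otherwise.} \end{cases}
\end{equation}
Then the class $\{f_u : u \in A\}$ is $(r+t)$-learnable.
\end{lemma}

\begin{proof}
Let $A_1 \times B_1, \dots, A_r \times B_r$ be the cover, and let $\tau = \eta/(2(r+t))$. Let $f_u$ be the target. Below, $x \sim \cD$ and $y = f_u(x)$.

\medskip\noindent\textbf{(First round)}
For each $i \in [r]$, query $\Pr[x \in B_i \text{ and } y = -1]$, and \emph{mark} $i$ if the answer is at most $\tau$. Let $Z$ be the union of the sets $B_i$ with $i$ marked, and set $h = +1$ on $Z$. Each marked index has true value at most $2\tau$, so the error of $h$ on $Z$ is at most $2r\tau$.

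Let $T = B \setminus Z$, and let $S$ be the set of vertices of $A$ adjacent to all of $T$. The learner knows both sets. We claim that $u \in S$. Indeed, a non-edge $(u,x)$ lies in some $A_i \times B_i$. Then $f_u = +1$ on all of $B_i$, so the $i$-th query has true value $0$. Thus $i$ is marked and $x \in Z$.

Consequently $f_u(x) = H(\col(u), \col(x))$ for all $x \in T$.

\medskip\noindent\textbf{(Second round)}
Since $(S,T)$ is a biclique and $\wid(G) < t$, one of the following cases applies.
\begin{itemize}
\item $|\col(S)| < t$. For each $j \in \col(S)$, query $\Pr[x \in T \text{ and } y \neq H(j, \col(x))]$. Take a color $j$ with the smallest answer, and set $h(x) = H(j, \col(x))$ on $T$. The color $\col(u)$ has true value $0$, so the error of $h$ on $T$ is at most $2\tau$.
\item $|\col(T)| < t$. For each $j \in \col(T)$, let $T_j = \{x \in T : \col(x) = j\}$. The target is constant on $T_j$. Query $\E[y \cdot \ind[x \in T_j]]$, and let $h$ on $T_j$ be the sign of the answer. This can be wrong only if $\cD(T_j) \leq \tau$, so the error of $h$ on $T$ is at most $t\tau$.
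\end{itemize}
In either case we make at most $r + t$ queries, and the total error is at most $2(r+t)\tau = \eta$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Identify $[k]$ with $\mathbb{F}_2^{\log k}$, and let $H(i,j) = (-1)^{i \cdot j}$. Let $\C_G$ be the class defined by~\eqref{eq:class}.

\medskip\noindent\textbf{(Completeness)}
If $\wid(G) = k$, there is a biclique $(\{u_1, \dots, u_k\}, \{x_1, \dots, x_k\})$ with $\col(u_i) = \col(x_i) = i$ for all $i$. Then $f_{u_i}(x_j) = H(i,j)$. The rows of $H$ are orthogonal, so $f_{u_1}, \dots, f_{u_k}$ are pairwise uncorrelated under the uniform distribution on $\{x_1, \dots, x_k\}$.

\medskip\noindent\textbf{(Soundness)} This is Lemma~\ref{lem:learner}.
\end{proof}

\section{NP-Hardness of SQ Dimension} \label{sec:np}

We begin with a constant gap, using a bipartite form of the FGLSS graph~\cite{FGLSS96}.

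\begin{lemma} \label{lem:base}
There is a polynomial-time reduction from $\mu$-Gap 3SAT with $N$ clauses to $(1, 1 - \mu/2, 7)$-Colorful Biclique with $N$ colors.
\end{lemma}

\begin{proof}
The colors are the clauses. On each side, the vertices of a color are the assignments to the variables of that clause that satisfy it, repeated if necessary to make seven. Two vertices on opposite sides are adjacent if they agree on their common variables. A satisfying assignment yields a biclique with all $N$ colors on both sides.

Conversely, suppose that a biclique $(S,T)$ has more than $(1 - \mu/2)N$ colors on each side. Then more than $(1-\mu)N$ clauses appear on both sides. A variable of such a clause receives a value from some vertex of $S$ and from some vertex of $T$. Every value it receives from $S$ equals every value it receives from $T$, so all of these values coincide. The resulting assignment satisfies every clause that appears on both sides. Hence the formula is not a NO instance.
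\end{proof}

\subsection{Colorful Graph Product}

To enlarge the gap we use the product in Figure~\ref{fig:prod}, a colored version of the graph product of Berman and Schnitger~\cite{BS92}. What matters for us is that the size of its cover does not grow with the product.

\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Colorful Graph Product}

\noindent\textbf{Input:} An $N$-colored bipartite graph $G = (A,B,E)$ with $w$ vertices of each color on each side; tuples $\Gamma_1, \dots, \Gamma_m \in [N]^\ell$; a map $\kappa \colon [m] \to [k]$.

\noindent\textbf{Output:} A $k$-colored bipartite graph $G' = (A', B', E')$.
\begin{enumerate}
\item $A'$ consists of all $(i; u_1, \dots, u_\ell) \in [m] \times A^\ell$ with $(\col(u_1), \dots, \col(u_\ell)) = \Gamma_i$. Such a vertex has color $\kappa(i)$.
\item $B'$ is defined and colored in the same way from $B$.
\item $(i; u_1, \dots, u_\ell) \in A'$ and $(j; x_1, \dots, x_\ell) \in B'$ are adjacent if $\{u_1, \dots, u_\ell\} \times \{x_1, \dots, x_\ell\} \subseteq E$.
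\end{enumerate}
\end{framed}
\caption{The product used in all of our hardness results.} \label{fig:prod}
\end{figure}

We say that $\Gamma_i$ \emph{lies in} $L \subseteq [N]$ if all of its entries belong to $L$.

\begin{lemma} \label{lem:prod}
The graph $G'$ has $m w^\ell$ vertices on each side and has a $wN$-cover. Moreover:
\begin{itemize}
\item (Completeness) Let $(S,T)$ be a biclique of $G$. Suppose that for every $j \in [k]$, some $\Gamma_i$ with $\kappa(i) = j$ lies in $\col(S)$, and some $\Gamma_{i'}$ with $\kappa(i') = j$ lies in $\col(T)$. Then $\wid(G') = k$.
\item (Soundness) Suppose that $\wid(G) \leq \gamma N$, and that for every $L \subseteq [N]$ with $|L| \leq \gamma N$, fewer than $t$ indices $i$ have $\Gamma_i$ lying in $L$. Then $\wid(G') < t$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of vertices is clear. For each of the $wN$ vertices $u \in A$, form the rectangle whose rows are the vertices of $A'$ containing $u$ and whose columns are the vertices of $B'$ containing a non-neighbor of $u$. The union of these rectangles is exactly the set of non-edges of $G'$.

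\medskip\noindent\textbf{(Completeness)}
The vertices of $A'$ with all entries in $S$ and the vertices of $B'$ with all entries in $T$ form a biclique. By assumption, each of its sides has all $k$ colors.

\medskip\noindent\textbf{(Soundness)}
Suppose that a biclique of $G'$ has at least $t$ colors on each side. Let $S \subseteq A$ and $T \subseteq B$ consist of all entries of its vertices. Then $(S,T)$ is a biclique of $G$. At least $t$ indices $i$ have $\Gamma_i$ lying in $\col(S)$, so $|\col(S)| > \gamma N$. In the same way $|\col(T)| > \gamma N$, which contradicts $\wid(G) \leq \gamma N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:np}}

We choose the tuples with a linear-degree extractor, as Zuckerman did for Maximum Clique.

\begin{theorem}[\cite{Zuc07}] \label{thm:ext}
For all constants $\delta, \zeta \in (0,1)$ and all large $s$, there is a function $\mathrm{Ext} \colon \{0,1\}^s \times [\ell] \to \{0,1\}^{s'}$, computable in time $\mathrm{poly}(s)$, with $\ell = O(s)$ and $s' \geq \delta s/2$, that has the following property. If $\xi$ has min-entropy at least $\delta s$ and $z \in [\ell]$ is uniform and independent of $\xi$, then $\mathrm{Ext}(\xi,z)$ is within statistical distance $\zeta$ of uniform.
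\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Start from an instance of $\mu$-Gap 3SAT. By repeating some clauses once and halving $\mu$, we may assume that the number $N$ of clauses is a power of two. Lemma~\ref{lem:base} gives an instance $G$ of $(1, \gamma, 7)$-Colorful Biclique with $\gamma = 1 - \mu/2$.

Apply Theorem~\ref{thm:ext} with $\delta = 1/(2a)$, $\zeta = \mu/4$ and $s = \lceil (2/\delta) \log N \rceil$. Keep only the first $\log N$ output bits, and view them as an element of $[N]$. Let $m = k = 2^s$, let $\kappa$ be the identity, and let
\[
\Gamma_i = (\mathrm{Ext}(i,1), \dots, \mathrm{Ext}(i,\ell)) \qquad \text{for } i \in \{0,1\}^s.
\]
Form the product $G'$ and output $\C_{G'}$ together with $q = 9N^2$. Since $s$ and $\ell$ are $O(\log N)$, this takes polynomial time.

\medskip\noindent\textbf{(Completeness)}
If $\wid(G) = N$, then $\wid(G') = k$ by Lemma~\ref{lem:prod}. Theorem~\ref{thm:red} gives $\SQ(\C_{G'}) \geq k \geq N^{4a} \geq q^a$.

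\medskip\noindent\textbf{(Soundness)}
Let $t = 2N^2 \geq 2^{\delta s}$. Suppose that $t$ of the tuples lie in a set $L$. The uniform distribution on their indices has min-entropy at least $\delta s$, and on it $\mathrm{Ext}$ always outputs an element of $L$. Hence $|L| \geq (1 - \zeta)N > \gamma N$. So if $\wid(G) \leq \gamma N$, Lemma~\ref{lem:prod} shows that $\wid(G') < t$. As $G'$ has a $7N$-cover and $7N + t \leq q$, Theorem~\ref{thm:red} shows that $\C_{G'}$ is $q$-learnable.

\medskip
For the last assertion of the theorem, take $a = 4b$. An estimate between $\SQ(\C)^{1/b}$ and $\SQ(\C)$ is at least $q^4$ in the YES case. By Lemma~\ref{lem:lower} it is at most $128q^3 + 8 < q^4$ in the NO case.
\end{proof}

\section{Larger Gaps from ETH, UGC and SSEH} \label{sec:rand}

\subsection{Randomized Product}

Choosing the tuples at random makes the YES value a fixed power of $n$, while the NO value depends only on the instance we started from.

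\begin{lemma} \label{lem:rand}
Fix constants $0 < \gamma < \beta \leq 1$, $w \geq 1$ and
\[
0 < c < \frac{\log(\beta/\gamma)}{\log(w/\gamma)}.
\]
There is a randomized reduction that takes an instance of $(\beta, \gamma, w)$-Colorful Biclique with $N$ colors and a sufficiently large integer $\ell$, and outputs an instance of the $(n^c, (w+1)N)$-Gap SQ Problem of size $n = \lfloor \gamma^{-\ell} \rfloor w^\ell$. It runs in time $\mathrm{poly}(N,n)$ and preserves the answer with probability at least $0.9$.
\end{lemma}

\begin{proof}
Choose $\beta' \in (\gamma, \beta)$ with $c < \log(\beta'/\gamma)/\log(w/\gamma)$. Let $k$ be the largest power of two not exceeding $(\beta'/\gamma)^\ell$. Since $n \leq (w/\gamma)^\ell$, we have $k \geq n^c$ for large $\ell$.

Let $m = \lfloor \gamma^{-\ell} \rfloor$, and draw $\Gamma_1, \dots, \Gamma_m \in [N]^\ell$ independently and uniformly. Let $\kappa \colon [m] \to [k]$ take every value at least $\lfloor m/k \rfloor \geq (\beta')^{-\ell}/4$ times. Output $\C_{G'}$.

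\medskip\noindent\textbf{(Completeness)}
Let $(S,T)$ be a biclique of $G$ with at least $\beta N$ colors on each side. A given tuple lies in $\col(S)$ with probability at least $\beta^\ell$, and the same holds for $\col(T)$. So the completeness hypothesis of Lemma~\ref{lem:prod} fails with probability at most
\[
2k \cdot \exp\big(-(\beta/\beta')^\ell/4\big).
\]
This tends to $0$ with $\ell$, because $k = 2^{O(\ell)}$ and $\beta > \beta'$. When the hypothesis holds, Theorem~\ref{thm:red} gives $\SQ(\C_{G'}) \geq k$.

\medskip\noindent\textbf{(Soundness)}
Fix $L \subseteq [N]$ with $|L| \leq \gamma N$. The probability that at least $N$ of the tuples lie in $L$ is at most
\[
\binom{m}{N} \gamma^{\ell N} \leq \frac{(m \gamma^\ell)^N}{N!} \leq \frac{1}{N!}.
\]
By a union bound over $L$, the soundness hypothesis of Lemma~\ref{lem:prod} holds for $t = N$ with probability at least $1 - 2^N/N!$. In that case $\wid(G') < N$, and $\C_{G'}$ is $(wN + N)$-learnable by Theorem~\ref{thm:red}.
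\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}

\begin{proof}
Let $\mu$ be as in Theorem~\ref{thm:pcp}. Fix any $c$ allowed by Lemma~\ref{lem:rand} for $(\beta, \gamma, w) = (1, 1 - \mu/2, 7)$; it does not depend on $a$ or $b$.

Given an instance of $\mu$-Gap 3SAT with $N$ clauses, apply Lemma~\ref{lem:base} and then Lemma~\ref{lem:rand} with $\ell = \lceil (8N)^{1/a} \rceil$. We have $\ell \leq \log n = O(\ell)$, so $8N \leq (\log n)^a$. The output is therefore an instance of the $(n^c, (\log n)^a)$-Gap SQ Problem. A $2^{(\log n)^b}$-time algorithm for it would solve $\mu$-Gap 3SAT in randomized time $2^{O(N^{b/a})}$. Since $b < a$, this contradicts Theorem~\ref{thm:pcp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}

\begin{proof}
In Lemma~\ref{lem:rand}, a suitable $\ell = O(\eps^{-1} \log N)$ gives both $(w+1)N \leq n^\eps$ and $n = N^{O(1)}$. It thus suffices to find NP-hard cases of $(\beta, \gamma, w)$-Colorful Biclique in which $\log(\beta/\gamma)/\log(w/\gamma)$ is large enough. For the first item, Theorem~\ref{thm:pcp} and Lemma~\ref{lem:base} provide one.

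\medskip\noindent\textbf{(UGC)}
Take a $p$-vertex graph $F$ as in Theorem~\ref{thm:kr}, with $\delta$ small, and compute a maximal matching of $F$. The unmatched vertices are independent, so if there are more than $\delta p$ of them we may answer YES. Otherwise the matching has $N$ edges, where $(1-\delta)p/2 \leq N \leq p/2$.

Let each side of $G$ be a copy of the set of matched vertices, colored by their matching edges. Join $u$ on the left to $x$ on the right if $ux$ is not an edge of $F$; in particular, join the two copies of each vertex.

In the YES case, some independent set contains at least $(1/2 - 2\delta)p \geq (1 - 4\delta)N$ matched vertices, and these have distinct colors. Its two copies form a biclique, so $\wid(G) \geq (1-4\delta)N$.

In the NO case, consider any biclique. A color that appears on both sides must be represented by the same vertex of $F$ on both, since the two ends of a matching edge are adjacent in $F$. The vertices that appear on both sides are independent in $F$. Hence at most $\delta p \leq 3\delta N$ colors appear on both sides, and $\wid(G) \leq (1 + 3\delta)N/2$.

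We obtain $(\beta, \gamma, w) = (1 - 4\delta, (1+3\delta)/2, 2)$. As $\delta \to 0$, the exponent tends to $\log 2/\log 4 = 1/2$.

\medskip\noindent\textbf{(SSEH)}
In the graph of Theorem~\ref{thm:sseh}, give the $N$ vertices of each side distinct colors from $[N]$. We obtain $(\beta, \gamma, w) = (1/2 - \delta, \delta, 1)$. As $\delta \to 0$, the exponent tends to $1$.
\end{proof}

\section{Conclusion and Discussion} \label{sec:conclusion}

We have shown that the SQ Dimension of an explicit class is NP-hard to estimate up to any polynomial, and that the same holds for the query complexity of distribution-free SQ learning. Since the problem is tractable for a fixed distribution, the difficulty lies in finding the hard distribution. In our instances, that distribution encodes a satisfying assignment.

We have not obtained the optimal gap $n^{1-\eps}$ versus $n^\eps$ from $\mathrm{P} \neq \NP$ alone. Under $\NP \not\subseteq \BPP$, it would suffice to prove Theorem~\ref{thm:sseh} without SSEH. Regarding the exponent $1/2$, we used UGC only through the Vertex Cover gap of Theorem~\ref{thm:kr}. An unconditional proof of factor $2-\eps$ hardness for Vertex Cover has recently been announced~\cite{OAI26}; none of our theorems relies on it.

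It would also be interesting to determine the exact running time of the gap problem. For the $(n^c, (\log n)^a)$-Gap SQ Problem, Theorem~\ref{thm:eth} rules out time $2^{(\log n)^b}$ for $b < a$, whereas the algorithm in Appendix~\ref{app:alg} takes time $2^{O((\log n)^{3a+1})}$.

\appendix

\section{Two Simple Algorithms} \label{app:alg}

We record the two upper bounds mentioned in the introduction. Both are folklore.

\paragraph{A fixed distribution.}
Given $\cD$ and $d$, greedily choose a maximal set of concepts whose pairwise correlations are at most $1/d$ in absolute value. If it has at least $d$ members, then $\SQ_{\cD}(\C) \geq d$. Otherwise every concept has absolute correlation at least $1/d$ with one of fewer than $d$ chosen concepts. By~\eqref{eq:bessel}, each chosen concept accounts for at most $2d^2$ members of a family that witnesses $\SQ_{\cD}(\C)$. Hence $\SQ_{\cD}(\C) \leq 2d^3$. Trying all $d$ determines $\SQ_{\cD}(\C)$ up to a cubic polynomial.

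\paragraph{Small dimension.}
For fixed concepts $f_1, \dots, f_d$, the conditions $|\langle f_i, f_j \rangle_{\cD}| \leq 1/d$ are linear in $\cD$. So $n^d$ linear programs decide whether $\SQ(\C) \geq d$. By Lemma~\ref{lem:lower}, the $(k,q)$-Gap SQ Problem can therefore be solved in time $n^{O(q^3)}$ whenever $k > 128q^3 + 8$.

\end{document}
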